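\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand{\Oh}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\fie}{\varphi}
\newcommand{\fm}{\mathfrak m}
\newcommand{\iso}{\cong}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wD}{\widetilde D}
\newcommand{\Dbar}{\overline D}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
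\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}}
\newenvironment{pf}{\paragraph{Proof}}{\par\medskip}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}
\numberwithin{equation}{section}

\title{Kustin--Miller unprojection\\ without a Gorenstein divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kustin--Miller theorem, in the form given by Papadakis and Reid
\cite{PR}, makes a new Gorenstein ring from a Gorenstein scheme $X$ and a
Gorenstein subscheme $D$ of codimension~1. Reid asked what can replace the
hypothesis on $D$. We prove that over $\C$ every log terminal $D$ unprojects
to a finitely generated Gorenstein ring, however singular $X$ may be. The
difficulty is that pluricanonical forms on $D$ need not lift to $X$; we show
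that those that do lift make up a log canonical ring. We also prove a
converse in any characteristic: if $D$ unprojects to a Gorenstein ring in
every $X$, its canonical algebra is finitely generated, with Cohen--Macaulay
positive part.

Section~\ref{sec:appl} treats the projective case, including uniruled
divisors and a necessary and sufficient condition for $X$ of large canonical
weight. Examples show that ``log terminal'' cannot be weakened to ``rational
and log canonical'', and that the condition in the converse is not always
sufficient.
\end{abstract}

\section{The theorem}

Let $X=\Spec\Oh_X$ be a Gorenstein scheme of pure dimension $n$, either
Noetherian local or of finite type over a field, with a fixed isomorphism
$\om_X\iso\Oh_X$. It may be reducible or nonreduced. Let $D=V(I)$ be a
subscheme of pure codimension~1 without embedded components, and $Z\subset D$
the closed set where $D$ is not Gorenstein. We assume throughout that $Z$ has
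codimension $\ge2$ in $D$, and write $X^\circ=X\setminus Z$ and
$D^\circ=D\setminus Z$.

Set $M=\Hom(I,\om_X)$, and let $i\in M$ be the inclusion of $I$ in $\Oh_X$. As
in \cite{PR}, we start from the adjunction sequence
\[
 0\to\Oh_X\xrightarrow{\ i\ }M\to\om_D\to0 .
\]
The three terms have depth $\ge3$, $\ge2$ and $\ge2$ along $Z$. We write $t$
for $i$ viewed as an element of degree~1 of $\Sym M$. The subscript $+$
denotes the part of positive degree of a graded ring. The first lemma is a
homogeneous form of the theorem of \cite{KM} and \cite{PR}.

\begin{lemma}\label{lem!local}
Suppose that $X$ is local and $D\ne\emptyset$ is Gorenstein. Let $s\in M$ map
to a basis of $\om_D$, and set $N=\Sym M$.
\begin{enumerate}
\item[(i)] The map $f\mapsto fS-s(f)t$ gives an exact sequence
\[
 0\to I[t,S](-1)\to\Oh_X[t,S]\to N\to0 .
\]
\item[(ii)] $t$ is a non-zerodivisor, and $N_m/tN_{m-1}=\om_D^{\otimes m}$
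for $m\ge1$.
\item[(iii)] $N$ is Cohen--Macaulay of dimension $n+1$, and $\om_N\iso N_+$
as graded modules.
\end{enumerate}
\end{lemma}

\begin{pf}
Since $M/\Oh_Xi\iso\Oh_X/I$, the module $M$ has generators $i,s$ and
relations $fs=s(f)i$ for $f\in I$. This presents $N$. Modulo $t$, the first
map of (i) is the injection $S\colon I[S]\to\Oh_X[S]$. Hence it is injective,
and (ii) holds.

The ideal $I$ is a maximal Cohen--Macaulay module and contains a
non-zerodivisor. So $\Ext^j(N,\Oh_X[t,S](-2))=0$ for $j\ne1$. For $j=1$ we get
$\om_N$, with generators $i,s$ in degree~1 and relations $Si=ts$ and
$fs=s(f)i$. This is also a presentation of $N_+$. \QED
\end{pf}

\begin{defn}
Set $F_m=H^0(X^\circ,\Sym^mM)$ and $F=\bigoplus_{m\ge0}F_m$. The
\emph{unprojection} of $D$ in $X$ is
\[
 Y=\Spec\Oh_Y,\quad\hbox{where}\quad \Oh_Y=F/(t-1).
\]
The \emph{canonical algebra} of $D$ is $A=\Oh_D\oplus\bigoplus_{m\ge1}A_m$,
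where $A_m=H^0(D^\circ,\om_D^{\otimes m})$. By Lemma~\ref{lem!local} there are
exact sequences
\[
 0\to F_{m-1}\xrightarrow{\ t\ }F_m\to A_m\quad\hbox{for $m\ge1$.}
\]
The \emph{algebra of residues} $B\subset A$ is the image of $F$.
\end{defn}

\begin{rem}\label{rem!def}
\begin{enumerate}
\item[(1)] $\Oh_Y$ is the ring of functions on the Kustin--Miller
unprojection $Y^\circ$ of $D^\circ$ in $X^\circ$. For $Z=\emptyset$ it is the
ring of \cite{PR}. In general there is no other candidate: an affine
Gorenstein scheme containing $Y^\circ$ with complement of codimension $\ge2$
must be $Y$.

\item[(2)] If $X$ is normal and $D$ is Cartier in codimension~2, then
$F_m=\Oh_X(mD)$ and $\Oh_Y=H^0(X\setminus D,\Oh_X)$.

\item[(3)] We have $F_0=\Oh_X$, $F_1=M$ and $B_1=A_1=\om_D$. The module $A_m$
is the double $\om_D$-dual of $\om_D^{\otimes m}$, so $A_m$ and $F_m$ are
finite $\Oh_X$-modules. The algebra $A$ depends only on $D$, but $B$ depends
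on $X$ (see \ref{ssec!sim}). Everything commutes with localisation.
\end{enumerate}
\end{rem}

If $B$ is finitely generated then $B_+$ is a finite $B$-module of dimension
$n$. It is Cohen--Macaulay when it has depth $n$ at the maximal ideals
$\fm\oplus B_+$. The same goes for $A$.

\begin{lemma}\label{lem!crit}
Suppose that $B$ is a finitely generated $\Oh_D$-algebra.
\begin{enumerate}
\item[(a)] $F$ is finitely generated, of pure dimension $n+1$. The adjunction
map $\Hom(F_+,\om_F)\to\om_X$ for $\Oh_X=F/F_+$ is bijective in degree~$0$,
and the preimage of\/ $1$ is an isomorphism $\fie\colon F_+\to\om_F$.
\item[(b)] If $B_+$ is Cohen--Macaulay then $\Oh_Y$ is Gorenstein, and
$\om_Y\iso\Oh_Y$.
\end{enumerate}
\end{lemma}

\begin{pf}
$F$ is finitely generated because $F/tF=\Oh_X\oplus B_+$ is. Write $F=Q/J$,
where $Q$ is a polynomial ring over $\Oh_X$ in $r$ variables of positive
degree. By construction, $F$ has depth $\ge2$ along $Z$. Thus the inverse
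image of $Z$ has codimension $\ge2$ in $\Spec F$, and the associated primes
of $F$ lie over $X^\circ$. There $F$ is locally $\Oh_X[t]$ or the ring $N$ of
Lemma~\ref{lem!local}, so $J$ has pure height $r-1$.

For a finite $F$-module $L$, the module
$\Hom(L,\om_F)=\Ext_Q^{r-1}(L,\om_Q)$ has depth $\ge2$ along $Z$; to see
this, compute it as a dual over a complete intersection of height $r-1$ in
$J$. So both claims of (a) can be checked locally on $X^\circ$. There $F$ is
Cohen--Macaulay and $\om_F\iso F_+$, and the exact sequence
\[
 0\to\om_F\to\Hom(F_+,\om_F)\to\om_X\to0
\]
gives the first claim. An isomorphism $F_+\to\om_F$ of degree~0 is then
$a\fie$ with $a\in\Oh_X$, and $a$ is a unit by Nakayama's lemma.

In (b), $F/tF$ is an extension of $\Oh_X$ by $B_+$, both of depth $n$. Hence
$F$ is Cohen--Macaulay. By (a), the canonical module of
$F[1/t]=\Oh_Y[t,1/t]$ is free on a homogeneous generator. \QED
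\end{pf}

Suppose that $D$ is a variety over $\C$, nonsingular in codimension~1. Then
$A_m$ consists of the $m$-canonical forms on the nonsingular locus. Our
hypothesis bounds their poles:
\begin{enumerate}
\item[(LT)] there is a projective resolution $W\to D$ and a $\Q$-divisor
$\Delta$ on $W$, with simple normal crossing (snc) support and coefficients
in $[0,1)$, such that $A_m\subset H^0(W,mK_W+\rd{m\Delta})$ for all $m\ge1$.
\end{enumerate}
This holds if $D$ is log terminal, and more generally if $(D,\Delta_0)$ is
klt for some $\Delta_0\ge0$: take $\Delta$ to be the positive part of the
crepant boundary on a log resolution. Quotient singularities and normal toric
varieties are examples. In general (LT) does not require $D$ to be normal,
Cohen--Macaulay or $\Q$-Gorenstein. Compare the lt$^+$ singularities of
Chiecchio and Urbinati \cite{CU}.

\begin{theorem}\label{thm!LT}
Let $X$ be of finite type over $\C$, and suppose that $D$ is log terminal, or
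just satisfies \textup{(LT)}. Then $\Oh_Y$ is a finitely generated Gorenstein
$\Oh_X$-algebra, and $\om_Y\iso\Oh_Y$. Moreover, there is a resolution $W\to
D$ and a klt pair $(W,\Theta)$, with $\Theta$ rational and depending on $X$,
such that
\[
 B_m=H^0(W,mK_W+\rd{m\Theta})\quad\hbox{for all $m\ge1$.}
\]
\end{theorem}

For the converse we take $X$ local, with no assumption on the characteristic.
Say that $D$ is \emph{unprojectable} if its unprojection ring is Noetherian
and Gorenstein for every embedding of $D$ in codimension~1 in a Gorenstein
local scheme.

\begin{theorem}\label{thm!conv}
If $D$ is unprojectable then
\begin{enumerate}
\item[\textup{(C)}] $A$ is finitely generated and $A_+$ is Cohen--Macaulay.
\end{enumerate}
Conversely, \textup{(C)} implies that $D$ is unprojectable if $A$ is generated
by $\om_D$, or if the inverse image of $Z$ in $\Spec A$ has codimension
$\ge3$.
\end{theorem}

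Steps~1--4 prove Theorem~\ref{thm!LT}, and Steps~5--6 prove
Theorem~\ref{thm!conv}. We quote two results.
\begin{enumerate}
\item[(KV)] (\cite{KMM}, Theorem~1-2-3.) Let $f\colon V\to U$ be a surjective
projective morphism of complex varieties, with $V$ nonsingular. If $L$ is a
$\Q$-divisor, nef and big over $U$, whose fractional part has snc support,
then $R^jf_*\Oh_V(K_V+\ru L)=0$ for $j>0$.

\item[(FG)] (\cite{BCHM}, Theorem~1.2 and Corollary~1.1.9.) Let $W\to D$ be a
projective resolution of an affine variety, and $\Delta$ an snc $\Q$-divisor
with coefficients in $[0,1)$. Then the $H^0(\Oh_W)$-algebras
\[
 \bigoplus_{m\ge0}H^0(mK_W+\rd{m\Delta})
 \quad\hbox{and}\quad
 \bigoplus_{m\ge0}\ \bigoplus_{0\le\Gamma\le m\Delta}H^0(mK_W+\Gamma)
\]
are finitely generated, where $\Gamma$ runs through integral divisors.
\end{enumerate}
The ample summand required in \cite{BCHM} is available because every divisor
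on $W$ is linearly equivalent to an effective one. The second ring is finite
over the image of the adjoint ring of the vertices of the box
$0\le\Gamma\le\Delta$.

A \emph{form of weight} $m$ is a nonzero rational $m$-canonical form $\eta$
on $D$. The letter $v$ runs through the prime divisors on all resolutions of
$D$, and $v(\eta)$ is the order of $\eta$ along $v$. If $a_W(v)$ is the
discrepancy over a resolution $W$, then
\[
 v(\eta)=m\,a_W(v)+v(\div_W\eta).
\]
Recall (\cite{KoM}, Corollary~2.31) that
\begin{equation}\label{eq!klt}
 a_W(v)-v(\Gamma)>-1\quad\hbox{for all $v$}
\end{equation}
when $\Gamma$ is an snc real divisor with coefficients $<1$. If $\Gamma$ is
reduced and nonsingular, the inequality holds except when $v$ is a component
of $\Gamma$. Passing to a single log resolution, we deduce:
\begin{enumerate}
\item[(O)] for given forms $\eta_j$ of weights $m_j$, the condition
``$\sum x_jv(\eta_j)>-1$ for all $v$'' is open in the real hyperplane
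$\sum x_jm_j=1$.
\end{enumerate}
Finally, set $b_p(v)=\frac1p\min\{v(\eta)\mid0\ne\eta\in B_p\}$. Clearly
$b_{pq}\le b_p$.

\paragraph{Step 1 -- lifting forms}
We prove that a form $\eta$ of weight $m\ge1$ belongs to $B_m$ if, for some
$p$,
\begin{equation}\label{eq!lift}
 v(\eta)+1>(m-1)\,b_p(v)\quad\hbox{for all $v$.}
\end{equation}
For $m=1$ this holds because $B_1=A_1$. Assume $m\ge2$.

Let $P=\Proj\Sym M$, taken over $X^\circ$. By Lemma~\ref{lem!local}, $P$ is
Cohen--Macaulay of pure dimension $n$, we have $H^0(P,\Oh_P(m))=F_m$, and
$t=0$ is a Cartier divisor isomorphic to $D^\circ$. The canonical
isomorphisms $\fie$ of Lemma~\ref{lem!crit} over affine open sets of $X^\circ$
glue to give a basis $\sigma$ of $\om_P$. We may take the map $F_m\to A_m$ to
be the Poincar\'e residue $g\mapsto\Res(g\sigma^m/t^m)$. Indeed, the two
identifications of $\Oh_P(1)|_{D^\circ}$ with $\om_{D^\circ}$ differ at most by
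a unit, which only moves $B$ by an automorphism of $A$.

Since $D^\circ$ is a reduced Cartier divisor, $P$ is nonsingular at its generic
point. Take the component of $P$ containing $D^\circ$, complete it to a
variety projective over $X$, and let $V$ be a projective resolution. Over
$X^\circ$ we have a proper morphism $\rho\colon V^\circ\to P$, which is an
isomorphism over the generic point of $D^\circ$. Let $T\subset V$ be the
birational transform of $D^\circ$. Choose $V$ so that the functions $g/t^p$
for $g\in F_p$ generate an invertible sheaf $\Oh_V(G)$, with $G$ of snc
support. On $V^\circ$ we have $G=p\rho^*D^\circ$. Thus $G$ is nef and big over
the image of $V$ in $X$, and $G=pT+G'$ with $T$ not a component of $G'$.

Set $K=\div_V\sigma$; this does not involve $T$. The definition of $G$ gives
\[
 (K-\tfrac1pG')|_T=\sum b_p(E)E,
\]
summed over the prime divisors $E\subset T$. Now put
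\[
 \Lambda=K+T+\ru{\tfrac{m-1}pG}=m(K+T)-\rd{(m-1)(K-\tfrac1pG')} .
\]
Rounding commutes with restriction to $T$. So $h\mapsto\Res(h\sigma^m)$
identifies $\Oh_T(\Lambda)$ with
$\om_T^{\otimes m}\bigl(-\sum\rd{(m-1)b_p(E)}E\bigr)$. By (\ref{eq!lift}),
$\eta$ is a section of this sheaf. Since $X$ is affine, (KV) gives
$H^1(V,\Lambda-T)=0$, and $\eta$ lifts to $h\in H^0(V,\Lambda)$.

On $V^\circ$ we have $\Lambda\le K+m\rho^*D^\circ$, so $ht^m\sigma$ is a
section of $\om_{V^\circ}\otimes\rho^*\Oh_P(m)$. The trace
$\rho_*\om_{V^\circ}\to\om_P$ takes it to $g\sigma$ for some $g\in F_m$. The
trace is the identity at the generic point of $D^\circ$, so $g$ has residue
$\eta$. This proves the claim.

\paragraph{Step 2 -- the residues form complete linear systems}
After blowing up $W$ in (LT), we can assume that the components $E_i$ of
$\Delta$ are disjoint (\cite{KoM}, Proposition~2.36). Set
\[
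 \Theta_p=\sum\max\{0,-b_p(E_i)\}E_i\le\Delta .
\]
Then $p\Theta_p$ is integral and $B_p\subset H^0(pK_W+p\Theta_p)$. We claim
that
\begin{equation}\label{eq!siu}
 H^0(mK_W+\rd{m\Theta_p})\subset B_m\quad\hbox{for all $m,p\ge1$.}
\end{equation}

Let $\eta\ne0$ belong to the left-hand side. Put $r=mp$, $\xi=\eta^p$ and
$\Xi=\div_W\xi+r\Theta_p\ge0$. Choose $H\ge0$ with $-H$ so ample that
$jK_W+\rd{j\Theta_p}-H$ is free for $1\le j\le r$. For $q=lr+j$ with $l\ge0$
and $1\le j\le r$, consider the space of $q$-canonical forms
\[
 U_q=\xi^l\cdot H^0(jK_W+\rd{j\Theta_p}-H).
\]
The least order of its elements along $v$ is
\begin{equation}\label{eq!Uq}
 v(U_q)=q\,a_W(v)-v(\rd{q\Theta_p})+v(H)+l\,v(\Xi).
\end{equation}

We prove $U_q\subset B_q$ by induction, starting from $U_1\subset
H^0(K_W)\subset B_1$. Assume it for $q$. The divisor
$\Gamma=\rd{(q+1)\Theta_p}-\rd{q\Theta_p}$ is reduced and nonsingular. If $v$
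is not a component of $\Gamma$, then (\ref{eq!Uq}) gives
\[
 v(U_{q+1})+1\ge v(U_q)+a_W(v)-v(\Gamma)+1>v(U_q)\ge q\,b_q(v).
\]
If $v$ is a component of $\Gamma$, its coefficient in $\Theta_p$ is
$\theta=-b_p(v)\in(0,1)$, and
\[
 v(U_{q+1})+1\ge1-(q+1)\theta>-q\theta=q\,b_p(v).
\]
In both cases $v(U_{q+1})+1>q\,b_{pq}(v)$, so $U_{q+1}\subset B_{q+1}$ by
Step~1.

Now fix $0\ne\nu\in U_1$. Since $\eta^{lp}\nu\in B_{lr+1}$, we have
\[
 v(\eta)-(m-1)b_{lr+1}(v)\ge
 \Bigl(1-\frac{(m-1)lp}{lr+1}\Bigr)v(\eta)-\frac{m-1}{lr+1}\,v(\nu).
\]
The right-hand side has total weight~1, and its coefficients tend to
$(\frac1m,0)$ as $l\to\infty$. Also $\frac1mv(\eta)\ge
a_W(v)-v(\Theta_p)>-1$ for all $v$. By (O), for large $l$ the right-hand side
is $>-1$ for all $v$. Step~1 gives $\eta\in B_m$, proving (\ref{eq!siu}).

\paragraph{Step 3 -- finite generation}
Let $v_0$ be one of the $E_i$. We show that $\beta=\inf_pb_p(v_0)$ is
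attained.

Let $\eta_1,\dots,\eta_N$ be homogeneous generators of the second ring in
(FG), of weights $m_j\ge1$. For $x\in\R^N$, write $w(x)=\sum x_jm_j$ and
$v(x)=\sum x_jv(\eta_j)$. By Step~2, $B_p=H^0(pK_W+p\Theta_p)$ is a graded
piece of that ring, so is spanned by monomials. Hence there is a monomial
$\eta^{u_p}\in B_p$ with $v_0(u_p)=p\,b_p(v_0)$. The vectors $u_p/p$ lie in the
simplex $\{x\ge0,\ w(x)=1\}$. Letting $p$ run through a subsequence of the
factorials, we can assume that $u_p/p\to x$. Then $v_0(x)=\beta$, and
$v(x)\ge a_W(v)-v(\Delta)>-1$ for all $v$.

The closure of $\{mx\mid m\ge1\}$ in $\R^N/\Z^N$ is a subgroup. So there are
$m\ge1$ and $u\in\Z^N$ with $e=u-mx$ arbitrarily small. Since the subgroup is
stable under change of sign, we can also arrange that $v_0(e)\le0$. The
integer $w(e)=w(u)-m$ is small, hence zero, so $\eta^u$ is a form of weight
$m$. Now
\[
 u-(m-1)u_p/p\longrightarrow x+e .
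\]
By (O), for $e$ small and $p$ large,
\[
 v(u)+1>(m-1)\,v(u_p/p)\ge(m-1)\,b_p(v)\quad\hbox{for all $v$.}
\]
Thus $\eta^u\in B_m$ by Step~1, and $b_m(v_0)\le v_0(u)/m\le\beta$, as
required.

Taking a common multiple, we find $p$ such that $\Theta=\Theta_p\ge\Theta_m$
for all $m$. Then (\ref{eq!siu}) gives $B_m=H^0(mK_W+\rd{m\Theta})$ for all
$m\ge1$. Since $H^0(\Oh_W)$ is finite over $\Oh_D$, the algebra $B$ is finitely
generated by (FG).

\paragraph{Step 4 -- $B_+$ is Cohen--Macaulay}
Choose $p$ so that $B_p$ generates $\bigoplus_jB_{jp}$, and let $\wD$ be the
Proj of this ring. Replace $W$ by a resolution on which $B_p$ generates an
invertible sheaf $\om_W^{\otimes p}(-p\Phi)$, with $\Phi$ of snc support. Then
$b_p(v)=a_W(v)+v(\Phi)$, and the coefficients of $\Phi$ are $>-1$ by (LT).
Put $\Pi=K_W-\Phi$. There is a birational morphism $\psi\colon W\to\wD$ with
$\psi^*\Oh(1)=\Oh_W(p\Pi)$. For $m\in\Z$, set
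\[
 \sL_m=\Oh_W(\rd{m\Pi})\ \subset\ \sK_m=\Oh_W(K_W+\ru{(m-1)\Pi}).
\]
The inclusion holds because $\ru{mc}\ge\rd{(m-1)c}$ for $c>-1$.

For $m\ge1$ we have
\[
 B_m\subset H^0(\sL_m)\subset H^0(\sK_m)\subset B_m .
\]
The first inclusion comes from $B_{mp}=(B_p)^m$. The last is Step~1:
(\ref{eq!lift}) follows from (\ref{eq!klt}) applied to the fractional part of
$(m-1)\Phi$. Adding $p$ to $m$ twists both $\sL_m$ and $\sK_m$ by
$\psi^*\Oh(1)$. So for every $m\in\Z$, both $\psi_*\sL_m$ and $\psi_*\sK_m$
equal the sheaf $\sF_m$ associated to $\bigoplus_jB_{m+jp}$. By (KV),
$R\psi_*\sK_m=\sF_m$. The maps
\[
 \sF_m\to R\psi_*\sL_m\to R\psi_*\sK_m=\sF_m
\]
therefore make $\sF_m$ a direct summand of $R\psi_*\sL_m$.

Consider the exact triangle
\[
 R\Gamma_{B_+}(B_+)\to B_+\to\bigoplus_{m\in\Z}R\Gamma(\wD,\sF_m).
\]
For $m\ge1$, (KV) gives $R\Gamma(\wD,\sF_m)=R\Gamma(W,\sK_m)=B_m$, so the
first term vanishes in degree $m$. For $m\le0$, its degree $m$ part is a
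direct summand of $R\Gamma(W,\sL_m)[-1]$. Let $\fm$ be a maximal ideal of
$\Oh_D$. By local and Grothendieck duality, $H^j_\fm R\Gamma(W,\sL_m)$ is the
Matlis dual of $H^{n-1-j}(W,\sK_{1-m})_\fm$. This is zero for $m\le0$ and
$j<n-1$, again by (KV). Hence $H^j_{\fm\oplus B_+}(B_+)=0$ for $j<n$.

Theorem~\ref{thm!LT} now follows from Lemma~\ref{lem!crit}. \QED

\paragraph{Step 5 -- necessity of (C)}
We test $D$ in $X'=\Spec\Oh_X[\ep]/(\ep^2)$, where it has ideal $I'=(I,\ep)$.
In the total ring of fractions,
\[
 \Hom(I',\Oh_{X'})=\Oh_X\oplus\ep M .
\]
At a point of $D^\circ$ the unprojection variable is $\ep s$, and the
relations are
\[
 \ep^2=\ep S=0,\qquad fS=s(f)\ep\quad\hbox{for $f\in I$.}
\]
So over $X^\circ$ the map $M\to\ep M$ identifies the unprojection ring with
$\Sym M/t(\Sym M)_+$. Taking sections, the unprojection ring of $D$ in $X'$ is
the graded ring
\begin{equation}\label{eq!dual}
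 R'=\Oh_X\oplus M\oplus A_2\oplus A_3\oplus\cdots .
\end{equation}
Here $tR'\iso\Oh_X$ and $R'/tR'=\Oh_X\oplus A_+$.

Suppose that $R'$ is Noetherian and Gorenstein. Then $R'$ and $A$ are finitely
generated. Work at the homogeneous maximal ideal. The Cohen--Macaulay ring
$R'$ contains a copy of $\Oh_X$ as an ideal, so has dimension $n$. Thus
$\Oh_X=R'/R'_+$ and $R'_+$ are maximal Cohen--Macaulay modules. The
annihilator of $R'_+$ is $tR'$, because no nonzero element of $\Oh_X$ kills
$t$, and no nonzero element of $A_+$ kills $A_1$. Dualising $0\to R'_+\to
R'\to\Oh_X\to0$ shows that $R'/tR'=\Hom(R'_+,R')$ has depth $n$. So does
$A_+$, the kernel of $R'/tR'\to\Oh_X$. This proves (C).

\paragraph{Step 6 -- sufficiency}
By Lemma~\ref{lem!crit}, it is enough to show that $B=A$. This is clear if
$A_1$ generates $A$. In the other case, $A_+$ has depth $\ge3$ along $Z$, so
$H^1(D^\circ,\om_D^{\otimes m})=0$ for $m\ge1$. Also $H^1(X^\circ,\Oh_X)=0$.
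Lemma~\ref{lem!local}, (ii) and induction give $H^1(X^\circ,\Sym^mM)=0$ for
all $m$, so every $F_m\to A_m$ is onto. This completes the proof of
Theorem~\ref{thm!conv}. \QED

\begin{cor}\label{cor!iff}
Let $D$ be local.
\begin{enumerate}
\item[(a)] The ring $\Oh_Y$ is Gorenstein and generated by $\Hom(I,\om_X)$
for every $X$ if and only if $A$ is generated by $\om_D$ and $A_+$ is
Cohen--Macaulay.
\item[(b)] Suppose that $D$ is normal, $\Q$-Gorenstein, and Gorenstein in
codimension~$2$. Then $D$ is unprojectable if and only if all the modules
$\Oh_D(mK_D)$ are Cohen--Macaulay.
\end{enumerate}
\end{cor}

\begin{pf}
In (a), if $M$ generates the ring (\ref{eq!dual}) then $A_1$ generates $A$;
and if $A_1$ generates $A$ then $F_1$ generates $F$. In (b), let $u$ be a
basis of $A_r$, where $r$ is the index. Then $A$ is finite over $\Oh_D[u]$, and
$A_+=(A_1\oplus\dots\oplus A_r)[u]$. Now apply Theorem~\ref{thm!conv}. \QED
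\end{pf}

\subsection*{Earlier arguments}
Steps~1--3 adapt methods from the construction of flips. Step~1 is a form of
Shokurov's asymptotic saturation \cite{Sh}. Step~2 is Siu's induction
\cite{Siu}, in the manner of Kawamata \cite{Ka} and Hacon and McKernan
\cite{HM}. The plan of identifying a restricted algebra with an adjoint ring,
and proving rationality by Diophantine approximation, comes from \cite{Sh} and
\cite{HM}. The splitting in Step~4 is the device of Kov\'acs \cite{Kv}.

In the theory of flips, the ambient pair is assumed purely log terminal. Here
the only hypothesis of this kind is on $D$, and the trace map in Step~1
absorbs the singularities of $X$. Chiecchio and Urbinati \cite{CU} prove that
$A$ is finitely generated for lt$^+$ singularities, which does not imply the
same for its subalgebra $B$. For related results on Cartier divisors, see
Sato and Takagi \cite{ST}.

\section{Applications}\label{sec:appl}

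\subsection{Example: the twisted cubic}\label{ssec!sim}
Let $D=\C^2/\mu_3$ be the cone over the twisted cubic, with coordinates $x,y$
on $\C^2$. The module $A_1$ is generated by $x\,dx\wedge dy$ and $y\,dx\wedge
dy$, and $A$ has one further generator $(dx\wedge dy)^3$. Let $X$ be the cone
over a nonsingular quadric containing the curve. Then
\[
 F_m=\bigoplus_{j\ge0}H^0(\PP^1\times\PP^1,\Oh(j,j+m)),
\]
so $F_1$ generates $F$, and $(dx\wedge dy)^3\notin B$.

If instead $X$ is the cone over a surface of large degree, then $B=A$ by
Theorem~\ref{thm!proj} below. On the minimal resolution of $D$, with
exceptional curve $E$, the two cases are $\Theta=0$ and $\Theta=\frac13E$.
Thus one cannot prove Theorem~\ref{thm!LT} by showing that all forms lift.

\subsection{Projective case}
Let $\Oh_X$ be a positively graded ring over a field, with
$\om_X=\Oh_X(k_X)$, and let $I$ be homogeneous. We keep $X$ and $D$ for the
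affine cones, and write $\Dbar=\Proj\Oh_D$, assumed of dimension $\ge1$. The
algebras $F$ and $A$ are bigraded by the weight $m$ and the degree $l$, and $t$
has bidegree $(1,-k_X)$. The ring $\Oh_Y$ is graded by $l+mk_X$.

\begin{cor}
Let $\Proj\Oh_X\subset\PP^N_\C$ be projectively Gorenstein, with hyperplane
class $H$. Suppose that $\Dbar$ is a log terminal variety with $K_{\Dbar}$ not
pseudoeffective; for example, any nonsingular uniruled variety. Then $\Oh_Y$
is finitely generated and Gorenstein, with $\om_Y=\Oh_Y(k_X)$. It is
positively graded if $K_{\Dbar}-k_XH$ is not pseudoeffective.
\end{cor}

No projective normality or vanishing of cohomology is required of $\Dbar$. The
last condition generalises the inequality $k_X>k_D$ of \cite{PR}.

\begin{pf}
We have $A_m=\bigoplus_lH^0(mK_{\Dbar}+lH)$. There is a rational
$\tau\in(0,1)$ such that only $l\ge\tau m$ occurs. Resolve $D$ by the total
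space of $\Oh(-H)$ over a log resolution of $\Dbar$. A form of bidegree
$(m,l)$ has order $l-m\ge-(1-\tau)m$ along the zero section. Together with the
log terminal condition on $\Dbar$, this gives (LT). The twist of $\om_Y$ is
read off from $\fie$. Finally, the residue of an element of $\Oh_Y$ of degree
$d$ lies in $H^0(m(K_{\Dbar}-k_XH)+dH)$ for some $m\ge1$, and under the last
condition this is zero for $d\le0$. \QED
\end{pf}

When $k_X$ is large, condition (C) decides the question for each individual
$X$, in any characteristic.

\begin{theorem}\label{thm!proj}
Suppose that $D$ is Gorenstein outside the vertex and $A$ is finitely
generated. There is a constant $c$, depending only on the graded ring
$\Oh_D$, such that for every $X\supset D$ with $k_X\ge c$ we have $B=A$, and
\[
 \hbox{$\Oh_Y$ is Gorenstein}\iff\hbox{$A_+$ is Cohen--Macaulay.}
\]
\end{theorem}

\begin{pf}
The obstruction to lifting a generator of $A$ of bidegree $(m,l)$ lies in a
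graded piece of $H^1(X^\circ,\Sym^{m-1}M)$. Since $H^1(X^\circ,\Oh_X)=0$, this
piece is filtered by subquotients of
\[
 H^2_\fm(A_j)_{l+(m-j)k_X}\quad\hbox{for $1\le j<m$.}
\]
These vanish for large $k_X$. Hence $B=A$, and Lemma~\ref{lem!crit} gives
the implication $\Leftarrow$.

For a finite bigraded $F$-module $L$, write $K^j(L)$ for the graded dual of
its $j$th local cohomology at the homogeneous maximal ideal. This is a finite
module. We have $K^j(\Oh_X)=0$ for $j\ne n$, and $K^{n+1}(F_+)\to K^n(\Oh_X)$ is
onto by Lemma~\ref{lem!crit}, (a). So $K^j(F)=K^j(F_+)$ for $j\le n$. For
these $j$, the sequence $0\to F\xrightarrow{t}F_+\to A_+\to0$ gives
\begin{equation}\label{eq!K}
 K^j(A_+)\xrightarrow{\ \alpha\ }K^j(F)\xrightarrow{\ t\ }K^j(F)
 \xrightarrow{\ \delta\ }K^{j-1}(A_+)\to K^{j-1}(F),
\end{equation}
where $\alpha$ preserves bidegree and $\delta$ adds $(-1,k_X)$.

We claim that $\alpha=0$ for large $k_X$. Fix homogeneous generators of the
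modules $K^j(A_+)$; these depend only on $D$. Suppose that $\alpha(g)\ne0$ for
a generator $g$ of bidegree $(m,l)$. Write $\alpha(g)=t^{e-1}y$, with $e\ge1$
and $y$ homogeneous and not divisible by $t$. Then $\delta(y)\ne0$ has
bidegree $(m-e,\,l+ek_X)$. However, $A_+$ is Cohen--Macaulay of pure dimension
$n$ over $D^\circ$, and $j-1<n$. So $K^{j-1}(A_+)$ is killed by a power of
$\fm$, and only finitely many bidegrees of weight $<m$ occur in it. This
bounds $k_X$ in terms of $D$, proving the claim.

Thus $t$ is injective on $K^j(F)$ for $j\le n$. If $\Oh_Y$ is
Cohen--Macaulay, these modules vanish on inverting $t$, so they are zero.
Then (\ref{eq!K}) gives $K^j(A_+)=0$ for $j<n$. \QED
\end{pf}

\subsection{Example: a rational log canonical point}
Let $E$ be the elliptic curve over $\C$ with an automorphism of order~3
fixing the origin, and let $\mu_3$ act diagonally on $E\times E$. Choose an
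ample linearised line bundle $L$ with nontrivial action on the fibres over the
nine fixed points. (Take the cube of any ample linearised bundle, and twist by
a character.) Then $\mu_3$ acts on the cone $\Spec R$, where
$R=\bigoplus H^0(L^l)$, freely outside the vertex. The quotient $D$ is an
isolated log canonical 3-fold singularity of index~3.

The module $\om_R$ has a basis $\Omega$ of degree~0, on which
$\zeta\in\mu_3$ acts by $\zeta^2$, and $A_m=(R\,\Omega^m)^{\mu_3}$. On
$H^2_\fm(R)=H^1(\Oh_{E\times E})$ it acts by $\zeta^{-1}$. Therefore
\[
 H^2_\fm(A_m)\ne0\iff m\equiv2\pmod3 .
\]
The case $m=0$ shows that $D$ is Cohen--Macaulay. As $\om_D$ lives in positive
degrees, $D$ is a rational singularity by the criterion of Flenner and
Watanabe. But $A_2$ has depth~2, so $A_+=(A_1\oplus A_2\oplus A_3)[\Omega^3]$
is not Cohen--Macaulay. (Rational singularities whose canonical cover is not
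Cohen--Macaulay go back to Singh \cite{Si}.)

By Theorem~\ref{thm!proj}, for \emph{every} graded Gorenstein $X\supset D$ with
$k_X$ large, $\Oh_Y$ is finitely generated but not Gorenstein. We can take $X$
to be a normal complete intersection: embed $D$ in weighted affine space, and
choose general equations of large and divisible degree in its ideal. Then $X$
is nonsingular outside $D$ by Bertini's theorem, and also at the generic point
of $D$. So Theorem~\ref{thm!LT} fails for $D$ that is at once
Cohen--Macaulay, rational and log canonical.

\subsection{Known cases}
Kustin and Miller \cite{KM} and Papadakis and Reid \cite{PR} treat Gorenstein
$D$, and Neves and Papadakis \cite{NP} treat several Gorenstein divisors at
once. Reid \cite{Ki} posed the problem of a general theory, and gave examples
of Type~IV in \cite{T4}. Papadakis proved the Gorenstein property for the
generic and complete intersection cases of Type~II \cite{P2}, and the generic
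case of Type~III \cite{P3}.

In \cite{P4}, Papadakis defines an unprojection ring for any $D$, and asks
when it has good properties. His ring is $\Sym M/(t-1)$ modulo the torsion by
elements regular on both $\Oh_X$ and $\Oh_D$. Under our assumptions it is the
subring of $\Oh_Y$ generated by $M$. Corollary~\ref{cor!iff}, (a) says exactly
which $D$ make it Gorenstein and equal to $\Oh_Y$ for every $X$.

\subsection{What remains for general $D$}
One might hope that (C) characterises unprojectable divisors. The following
example shows that it does not. It uses an irrational boundary ray, in the
manner of Cutkosky \cite{Cu}.

Let $\Sigma$ be a complex K3 surface with Picard lattice $\Z L\oplus\Z N$,
where $L^2=2$, $LN=0$ and $N^2=-6$; it exists by \cite{Mo}, Corollary~2.9. No
nonzero class has square $0$ or $-2$. So, choosing the sign of $L$, a nonzero
class $aL+bN$ is effective if and only if $a>\sqrt3\,|b|$, and it is then
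ample. The system $|L|$ makes $\Sigma$ a double plane, whose involution
$\iota$ fixes a nonsingular curve $C\in|3L|$. Set $H=2L+N$. Then
$H+\iota^*H\sim4L$, so $2H|_C\sim4L|_C$ and $4K_C\sim6H|_C$.

Let $D_1\subset X_1$ be the cones over $C\subset\Sigma$ polarised by $H$. Then
$X_1$ is Gorenstein. The surface $D_1$ satisfies (C), because
$A_+=(A_1\oplus\dots\oplus A_4)[u]$ for some $u\in A_4$, and each $A_m$ has
depth~2. On the other hand, the algebra
\[
 F'=\bigoplus_{m\ge0}\Oh_{X_1}(mD_1)
   =\bigoplus_{m\ge0,\ l\in\Z}H^0(\Sigma,mC+lH)
\]
is not Noetherian, since its degrees span a cone with an irrational boundary
ray. Now take
\[
 X=X_1\times(hw=0)\ \supset\ D=D_1\times(w=0),
\]
where $h,w$ are coordinates on $\C^2$. Then $D=D_1\times\C$ satisfies (C).
Away from the vertex of $X_1$, if $f$ is a local equation of $D_1$, the
unprojection has equations $fS=h$ and $wS=0$. Taking sections gives
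$\Oh_Y=F'[w]/(wF'_+)$, which is not Noetherian. Being graded, it remains so
after localising $X$ at the origin.

Thus the second half of Theorem~\ref{thm!conv} needs some hypothesis when $Z$
has inverse image of codimension~2 in $\Spec A$. Generation in degree~1 is
enough, and so is (LT). We do not know a condition on $D$ that is both
necessary and sufficient in this remaining case, nor whether
Theorem~\ref{thm!LT} has an analogue in positive characteristic.

\end{document}
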